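\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\tV}{\widetilde{\mathcal V}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\uq}{U_q(\mathfrak g)}
\newcommand{\ue}{U_{\vep}}
\newcommand{\ures}{U^{\rm res}_{\cA}}
\newcommand{\urese}{U^{\rm res}_{\vep}}
\newcommand{\ufin}{U^{\rm fin}_{\vep}}
\newcommand{\gau}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\bf A Short Proof of Nakashima's Theorem on\\
Quantum Algebras of Type A at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

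\begin{document}
\maketitle

\section{Introduction}

Let $\uq$ be the quantum algebra of $\mathfrak g=\mathfrak{sl}_{n+1}$, and let
$\vep$ be a primitive $l$-th root of unity, with $l>1$ odd. There are two
standard ways to put $q=\vep$. Lusztig's restricted specialization $\urese$
\cite{L1,L2} contains the divided powers of the Chevalley generators, and the
generators alone generate a finite dimensional subalgebra $\ufin$. The
non-restricted specialization $\ue$ of De Concini and Kac \cite{DK} maps onto
$\ufin$, but it has many more modules. In particular, the $l$-th powers
$e_\alpha^l$, $f_\alpha^l$ of the root vectors vanish in $\ufin$ and not in $\ue$.

Date, Jimbo, Miki and Miwa \cite{DJMM} constructed a family of $\ue$-module
structures, the maximal cyclic representations, on a space $\VV$ of dimension
$l^{n(n+1)/2}$. Nakashima \cite[Theorem 5.5]{N} proved that, for special values
of the parameters depending on a weight $\lm$, the whole of $\VV$ is a
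$\ufin$-module, in which one basis vector generates an irreducible submodule
$L(\lm)$. We give a shorter proof of this result (Theorem \ref{main} below).

The proof in \cite{N} checks a presentation of $\ufin$ by root vectors. It
derives their commutation relations, compares two systems of root vectors, and
applies the closed formulas of \cite[Proposition 3.4]{DJMM} for all their $l$-th
powers. Irreducibility is then deduced from the uniqueness of the primitive
vector and the Poincar\'e--Birkhoff--Witt theorem. Kaneda and Nakashima
\cite{KN} start from this theorem in their further study of $\VV$. Abe and
Nakashima \cite{AN} and Abe \cite{A} obtained analogues for Schnizer modules,
also in other types. The argument in \cite{A} uses the centrality of
$e_\alpha^l$ and $f_\alpha^l$, and an analysis of words in the $f_i$, in place of
closed formulas. Its conclusion concerns the submodule generated by the
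primitive vector.

We use no root vectors and no presentation of $\ufin$. The basis of $\VV$ is
indexed by arrays of residues modulo $l$. Replacing the residues by integers
gives a module $\tV$ which maps onto $\VV$ and which, by the same formulas,
deforms to generic $q$. The $q$-binomial formula shows that $e_i^l=f_i^l=0$ on
$\tV$ for the \emph{simple} roots. This says that the divided powers have no
pole at $q=\vep$. Hence all of $\urese$ acts on $\tV$, and its subalgebra
$\ufin$ acts on the quotient $\VV$. Apart from elementary facts on $q$-binomial
coefficients, the only result quoted in the proof is that $\VV$ is a
$\ue$-module, which the statement of the theorem presupposes.

That the $l$-th divided powers of the generators control all the others is an
observation of Lusztig \cite{L2}, and division of $l$-th powers by $q-\vep$ also
underlies the derivations introduced in \cite{DK}. The results of Section 4 are
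Nakashima's. We prove them in full by condensing his arguments, and we follow
him in deriving irreducibility from the uniqueness of the primitive vector.

Sections 2 and 3 define the algebras and the representations. In Section 4 we
specialize the parameters and find the primitive vectors. In Section 5 we
construct $\tV$ and prove the theorem.

\section{Algebras at roots of unity}

\subsection{The restricted integral form}

Put $\cA=\CC[q,q^{-1}]$. For $c\in\ZZ$ and $k\geq0$ put
\[
[c]_q=\frac{q^c-q^{-c}}{q-q^{-1}},\qquad [k]_q!=[1]_q\cdots[k]_q,\qquad
\gau{c}{k}_q=\prod_{j=1}^k\frac{[c+1-j]_q}{[j]_q}.
\]
All three lie in $\cA$. Let $(c_{ij})$ be the Cartan matrix of type $A_n$. The
$\CC(q)$-algebra $\uq$ has generators $e_i,f_i,t_i^{\pm1}$ $(1\leq i\leq n)$ and
relations
\begin{gather*}
t_it_i^{-1}=t_i^{-1}t_i=1,\quad t_it_j=t_jt_i,\quad
t_ie_j=q^{c_{ij}}e_jt_i,\quad t_if_j=q^{-c_{ij}}f_jt_i,\\
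(q-q^{-1})(e_if_j-f_je_i)=\delta_{ij}(t_i-t_i^{-1}),\\
x_ix_j=x_jx_i\ \ (|i-j|>1),\qquad
x_i^2x_j-[2]_qx_ix_jx_i+x_jx_i^2=0\ \ (|i-j|=1),
\end{gather*}
where $x$ stands for $e$ or $f$. The restricted integral form $\ures$ is the
$\cA$-subalgebra generated by the elements
\[
e_i^{(k)}=\frac{e_i^k}{[k]_q!},\quad f_i^{(k)}=\frac{f_i^k}{[k]_q!},\quad
t_i^{\pm1},\quad
\gau{t_i;p}{k}=\prod_{j=1}^k\frac{t_iq^{p+1-j}-t_i^{-1}q^{j-p-1}}{q^j-q^{-j}}
\]
with $k\geq0$ and $p\in\ZZ$.

\subsection{Specializations and the finite dimensional algebra}

Fix an odd integer $l>1$ and a primitive $l$-th root of unity $\vep$. We write
$[c]$ for the value of $[c]_q$ at $q=\vep$. It depends only on $c$ modulo $l$,
and it is zero exactly when $l$ divides $c$. For an invertible operator $z$ we
put $\{z\}=(z-z^{-1})/(\vep-\vep^{-1})$.

The restricted specialization is $\urese=\ures/(q-\vep)\ures$. As in
\cite[\S2.2]{N}, $\ufin$ is by definition its subalgebra generated by the
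$e_i,f_i,t_i^{\pm1}$. The non-restricted specialization $\ue$ is the
$\CC$-algebra given by the generators and relations of $\uq$ with $q=\vep$.

\section{Representations}

Let $T=\{(j,k)\mid 1\leq j\leq k\leq n\}$, and let
$D_i=\{(j,k)\in T\mid k-j=n-i\}$ be the diagonal of $T$ ending at $(i,n)$.
Denote the standard basis of $\ZZ^T$ by $\epsilon_{jk}$. For $(j,k)\in T$ put
\begin{align*}
\rho_{jk}&=\epsilon_{jk}+\epsilon_{j,k+1}+\cdots+\epsilon_{jn},\\
\sigma_{jk}&=-(\epsilon_{jk}+\epsilon_{j+1,k+1}+\cdots+\epsilon_{j+n-k,n}).
\end{align*}
With the convention that $m_{jk}=0$ for $(j,k)\notin T$, define linear forms on
$\ZZ^T$ by
\begin{align*}
\beta_{jk}(m)&=m_{jk}+m_{j,k-1}-m_{j-1,k-1}-m_{j+1,k},\\
\gamma_{jk}(m)&=m_{j,k-1}+m_{j-1,k}-m_{jk}-m_{j-1,k-1},\\
\eta_i(m)&=2m_{in}-m_{i-1,n}-m_{i+1,n}.
\end{align*}

Let $\VV$ be the complex vector space with basis $u_m$, $m\in(\ZZ/l\ZZ)^T$. For
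$\mu\in\ZZ^T$ and a linear form $\phi:\ZZ^T\to\ZZ$, define operators by
\begin{equation}\label{XZ}
X^\mu u_m=u_{m+\mu},\quad Z^\phi u_m=\vep^{\phi(m)}u_m,
\quad\text{so that}\quad Z^\phi X^\mu=\vep^{\phi(\mu)}X^\mu Z^\phi .
\end{equation}
For $a,b\in(\CC^\times)^T$ write $a^\mu=\prod a_{jk}^{\mu_{jk}}$ and
$b^\phi=\prod b_{jk}^{\phi(\epsilon_{jk})}$. The maximal cyclic representations,
with the parameters normalized as in \cite[\S3.1]{N}, are the following.

\begin{thm}[{\cite[Theorem 2.2]{DJMM}}]\label{djmm}
For every odd $l>1$, every primitive $l$-th root of unity $\vep$, and all
$r,s\in(\CC^\times)^n$ and $a,b\in(\CC^\times)^T$, the operators
\begin{align*}
e_i&=\sum_{k=i}^n a^{\rho_{ik}}X^{\rho_{ik}}\{r_ib^{\beta_{ik}}Z^{\beta_{ik}}\},\\
f_i&=\sum_{(j,k)\in D_i}a^{\sigma_{jk}}X^{\sigma_{jk}}
      \{s_ib^{\gamma_{jk}}Z^{\gamma_{jk}}\},\\
t_i&=r_is_i^{-1}b^{\eta_i}Z^{\eta_i}
\end{align*}
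define a representation of $\ue$ on $\VV$.
\end{thm}

\section{Primitive vectors}

\subsection{Specialization of the parameters}

Fix $\lm=(\lm_1,\dots,\lm_n)\in\{0,\dots,l-1\}^n$. From now on $r,s,a,b$ are any
parameters satisfying the conditions of \cite[\S4.1]{N}:
\begin{equation}\label{para}
a^{\rho_{ik}}=1,\qquad r_ib^{\beta_{ik}}=1,\qquad
r_is_i^{-1}b^{\eta_i}=\vep^{\lm_i}\qquad((i,k)\in T).
\end{equation}
One solution is $a_{jk}=b_{jk}=r_i=1$, $s_i=\vep^{-\lm_i}$.

The first condition forces all $a_{jk}=1$. Expanding the definitions gives
\[
\gamma_{in}=\beta_{in}-\eta_i,\qquad
\gamma_{j+1,k+1}-\gamma_{jk}=\beta_{j,k+1}-\beta_{jk}\quad(j\leq k<n).
\]
By (\ref{para}), the first identity gives $s_ib^{\gamma_{in}}=\vep^{-\lm_i}$,
and the second shows that $b^{\gamma_{jk}}$ is constant along $D_i$. So for
every solution of (\ref{para}) the action is
\begin{equation}\label{act}
\begin{split}
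e_iu_m&=\sum_{k=i}^n[\beta_{ik}(m)]\,u_{m+\rho_{ik}},\\
f_iu_m&=\sum_{(j,k)\in D_i}[\gamma_{jk}(m)-\lm_i]\,u_{m+\sigma_{jk}},\\
t_iu_m&=\vep^{\lm_i+\eta_i(m)}u_m.
\end{split}
\end{equation}
We put $L(\lm)=\ue u_0$, where $0$ is the zero array.

\subsection{Primitive vectors in $\VV$}

\begin{pro}[{cf.\ \cite[Proposition 4.2]{N}}]\label{prim}
The vectors of $\VV$ killed by all the $e_i$ are the multiples of $u_0$.
\end{pro}

\begin{proof}
Clearly $e_iu_0=0$. For $1\leq i\leq n+1$ and $1\leq k\leq n$ put
\[
d_{ik}(m)=m_{ik}-m_{i-1,k-1}\in\ZZ/l\ZZ .
\]
Then $\beta_{ik}=d_{ik}-d_{i+1,k}$ modulo $l$, and $d_{ik}=0$ for $k<i$. The only
common zero of all the $d_{ik}$ is $m=0$.

Let $v=\sum_{m\in S}v_mu_m$ with all $v_m\neq0$, and suppose $v\notin\CC u_0$.
Take the largest $i$ such that some $d_{ik}$ is not identically zero on $S$.
Then $i\leq n$ and every $d_{i+1,p}$ vanishes on $S$, so
\[
e_iv=\sum_{m\in S}\sum_{k=i}^n v_m\,[d_{ik}(m)]\,u_{m+\rho_{ik}} .
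\]
For $m\in S$, the value $d_{i+1,p}(m+\rho_{ik})$ is $0$ if $p\leq k$ and $-1$ if
$p>k$. Thus $m+\rho_{ik}$ determines $k$, and hence $m$, so the basis vectors in
the sum are distinct. By the choice of $i$ some coefficient is non-zero.
Therefore $e_iv\neq0$.
\end{proof}

\section{The irreducible $\ufin$-module}

\subsection{Lifting to generic $q$}

Let $\tV_q$ be the $\CC(q)$-vector space with basis $\tilde u_m$, $m\in\ZZ^T$.
Define operators $e_i,f_i,t_i$ on it by (\ref{act}), with $\tilde u_m$, $q$ and
$[\ ]_q$ in place of $u_m$, $\vep$ and $[\ ]$.

\begin{lem}\label{lift}
These operators make $\tV_q$ a $\uq$-module.
\end{lem}

\begin{proof}
Apply the difference of the two sides of a defining relation to $\tilde u_m$.
The result is a finite sum $\sum_\mu g_\mu(q)\tilde u_\mu$ with $g_\mu\in\cA$.
For every large odd $l'$ the indices $\mu$ in this sum are distinct modulo $l'$.
Theorem \ref{djmm}, applied to a primitive $l'$-th root of unity $\zeta$ with
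$a_{jk}=b_{jk}=r_i=1$ and $s_i=\zeta^{-\lm_i}$, then gives $g_\mu(\zeta)=0$. So
each $g_\mu$ has infinitely many zeros, and is zero.
\end{proof}

Let $R\subset\CC(q)$ be the ring of rational functions with no pole at $\vep$,
and put
\[
\cL=\bigoplus_{m\in\ZZ^T}R\,\tilde u_m,\qquad \tV=\cL/(q-\vep)\cL .
\]
The generators $e_i,f_i,t_i^{\pm1}$ preserve $\cL$. They act on the
$\CC$-basis $(\tilde u_m)$ of $\tV$ by the formulas (\ref{act}). We define
$X^\mu$ and $Z^\phi$ on $\tV$ as in (\ref{XZ}).

\begin{lem}\label{nil}
On $\tV$ we have $e_i^l=f_i^l=0$ for all $i$.
\end{lem}

\begin{proof}
Both operators have the form $Y=\sum_{k=h}^nA_k\{B_k\}$, where
\[
\begin{array}{llll}
h=i, & A_k=X^{\rho_{ik}}, & B_k=Z^{\beta_{ik}} & \text{for }e_i,\\[3pt]
h=n+1-i, & A_k=X^{\sigma_{jk}}, & B_k=\vep^{-\lm_i}Z^{\gamma_{jk}}
 & \text{for }f_i,\text{ with }(j,k)\in D_i .
\end{array}
\]
The $A_k$ commute with each other, so do the $B_k$, and $B_k^l=1$. On arrays
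supported in row $i$ we have $\beta_{ik}(m)=m_{ik}+m_{i,k-1}$. On arrays
supported in $D_i$ we have $\gamma_{jk}(m)=-m_{jk}-m_{j-1,k-1}$ for
$(j,k)\in D_i$. So in both cases (\ref{XZ}) gives
\[
B_kA_p=\begin{cases}
\vep^2A_pB_k&(k>p),\\ \vep A_pB_k&(k=p),\\ A_pB_k&(k<p).
\end{cases}
\]
Put $P_k=A_kB_k$ and $Q_k=-A_kB_k^{-1}$. Then $P_kQ_k=\vep^2Q_kP_k$. If $y$ is
$P_p$ or $Q_p$ with $p<k$, then $P_ky=\vep^2yP_k$ and $yQ_k=\vep^2Q_ky$. In other
words, $y'y=\vep^2yy'$ whenever $y$ precedes $y'$ in the list
\[
Q_n,\ \dots,\ Q_h,\ P_h,\ \dots,\ P_n,
\]
whose sum is $(\vep-\vep^{-1})Y$.

For any operators with $y'y=\vep^2yy'$, the $q$-binomial formula gives
$(y+y')^l=y^l+y'^{\,l}$, because $\gau{l}{k}_q$ vanishes at $\vep$ for $0<k<l$.
Splitting off the terms of the list one at a time, we obtain
\[
(\vep-\vep^{-1})^lY^l=\sum_{k=h}^n(P_k^l+Q_k^l).
\]
As $l$ is odd, $P_k^l=\vep^{l(l-1)/2}A_k^lB_k^l=A_k^l$, and likewise
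$Q_k^l=-A_k^l$. Hence $Y^l=0$.
\end{proof}

\noindent{\sl Remark.}
Writing a generator as a sum of $q^2$-commuting monomials in order to compute
a power of it is a known device. It is used, for example, in the theory of
positive representations \cite{FI}.

\subsection{The $\ufin$-module structure on $\VV$}

\begin{pro}\label{res}
The lattice $\cL$ is stable under $\ures$. Hence $\tV$ is a $\urese$-module.
\end{pro}

\begin{proof}
By Lemma \ref{lift}, $\ures$ acts on $\tV_q$, so it is enough to consider its
generators. Lemma \ref{nil} says that $e_i^l\cL\subset(q-\vep)\cL$. For $j\geq1$,
the function $[j]_q$ has a simple zero at $\vep$ if $l$ divides $j$, and is a
unit of $R$ otherwise. Therefore
\[
e_i^k\cL\subset(q-\vep)^{\lfloor k/l\rfloor}\cL=[k]_q!\,\cL\qquad(k\geq0).
\]
Thus $e_i^{(k)}$ preserves $\cL$, and in the same way so does $f_i^{(k)}$.
Finally, $t_i^{\pm1}$ and $\gau{t_i;p}{k}$ multiply $\tilde u_m$ by $q^{\pm c}$
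and $\gau{c+p}{k}_q$, where $c=\lm_i+\eta_i(m)$, and these scalars lie in $\cA$.
\end{proof}

\begin{thm}[{Nakashima \cite[Theorem 5.5]{N}}]\label{main}
Let $\lm\in\{0,\dots,l-1\}^n$, and let $r,s,a,b$ satisfy {\rm(\ref{para})}.
\begin{enumerate}
\item The operators $e_i,f_i,t_i^{\pm1}$ of Theorem \ref{djmm} make $\VV$ a
$\ufin$-module.
\item $L(\lm)$ is an irreducible $\ufin$-submodule of $\VV$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm(i)}]
By Proposition \ref{res}, the subalgebra $\ufin$ of $\urese$ acts on $\tV$. By
(\ref{act}), the surjection
\[
\pi:\tV\longrightarrow\VV,\qquad \tilde u_m\longmapsto u_{m\bmod l},
\]
commutes with $e_i,f_i,t_i^{\pm1}$. These elements generate $\ufin$, so
$\ker\pi$ is a $\ufin$-submodule. Hence $\VV\cong\tV/\ker\pi$ is a
$\ufin$-module on which the generators act as prescribed.
\end{proof}

\noindent{\sl Remark.}
In \cite{N} the module structure is specified by letting the root vectors
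$e_\alpha,f_\alpha$ act through their recursive expressions in the $e_i$ and
$f_i$. Those expressions are identities in $\ufin$, so this is the structure
just obtained. In particular, the relations $e_\alpha^l=f_\alpha^l=0$ of $\ufin$
hold on all of $\VV$, for every positive root $\alpha$.

\subsection{Proof of irreducibility}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
The algebras $\ue$ and $\ufin$ act on $\VV$ through the same generators, so
$L(\lm)=\ufin u_0$. Let $L_d$ be the span of the vectors
$f_{i_1}\cdots f_{i_d}u_0$, with $L_0=\CC u_0$ and $L_{-1}=0$. These vectors are
eigenvectors of the $t_i$ or zero, and $f_iL_d\subset L_{d+1}$. From $e_iu_0=0$ and
$e_if_j=f_je_i+\delta_{ij}\{t_i\}$ we get $e_iL_d\subset L_{d-1}$ by induction on
$d$. Hence $L(\lm)=\sum_dL_d$, and each vector of $L(\lm)$ is killed by all
sufficiently long words in the $e_i$.

Given $0\neq v\in L(\lm)$, take a longest word $E$ in the $e_i$, possibly empty,
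with $Ev\neq0$. Every $e_i$ kills $Ev$, so $Ev$ is a non-zero multiple of $u_0$
by Proposition \ref{prim}. Thus $v$ generates $L(\lm)$.
\end{proof}

This completes the proof of the theorem. If we also use Lusztig's result that
$\ufin$ is finite dimensional \cite{L1}, the same argument shows that $\VV$ has
no other irreducible submodule (cf.\ \cite[(2.1)]{KN}).

\begin{cor}
Every non-zero submodule of $\VV$ contains $L(\lm)$.
\end{cor}

\begin{proof}
The grading of $\uq$ by $\deg e_i=1$, $\deg f_i=-1$, $\deg t_i=0$ passes to
$\ures$, $\urese$ and $\ufin$. Since $\dim\ufin<\infty$, all sufficiently long
words in the $e_i$ are zero in $\ufin$. So for any $0\neq v\in\VV$ there is a
longest word $E$ with $Ev\neq0$, and again $Ev\in\CC^\times u_0$.
\end{proof}

We close with the reason for passing to $\tV$: the divided powers do not descend
to $\VV$. For $n=1$, for instance, $\tilde u_l-\tilde u_0$ lies in $\ker\pi$,
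whereas $e_1^{(l)}(\tilde u_l-\tilde u_0)=\tilde u_{2l}$ does not. Indeed, it
follows from \cite[(2.4)]{KN} that $\VV$ is not the restriction of any
$\urese$-module which is a sum of weight spaces, unless all $\lm_i=l-1$.
Proposition \ref{res} shows that it is always a quotient of such a restriction.

\end{document}
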